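\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Rainbow matchings in group tables: one spare edge suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a bipartite graph it takes $2n-1$ matchings of size $n$ to force a rainbow matching of size $n$. Aharoni and Berger conjectured that $n-1$ of them force one of size $n-1$, but the best known bound for this is about $3n/2$. We prove that $n+O(n^{0.99})$ suffice when the matchings are translations of an arbitrary group of order $n$, with any repetitions. Up to the error term, this extends a 1952 theorem of M.~Hall from abelian groups to all finite groups. We also show that the number of translations needed to force a rainbow matching of size $n$ is $n+\omega+O(n^{0.99})$, where $\omega$ is the largest order of an element.
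\end{abstract}

\section{Introduction}

Let $F_1,\ldots,F_m$ be matchings in a bipartite graph, not necessarily distinct. A \emph{rainbow matching} is a matching whose edges are taken from $F_i$s with distinct indices. Throughout, edges of different $F_i$s with the same ends are regarded as parallel edges. By a theorem of Drisko \cite{Dr}, in the form given in \cite{AB}, any $2n-1$ matchings of size $n$ have a rainbow matching of size $n$, and $2n-2$ do not suffice. A single spare edge is expected to halve this number.

\begin{conjecture}[Aharoni and Berger \cite{AB}]\label{conj:AB}
Any $n-1$ matchings of size $n$ in a bipartite graph have a rainbow matching of size $n-1$.
\end{conjecture}

This implies that every Latin square of order $n$ has a partial transversal of size $n-1$, which Montgomery \cite{Mon} proved for large $n$.

Most work on the conjecture enlarges the matchings. Aharoni, Kotlar and Ziv \cite{AKZ} represented all of $n$ matchings of size $\lceil 3n/2\rceil+1$. Pokrovskiy \cite{Pok} lowered the size to $n+o(n)$, and Munh\'a Correia, Pokrovskiy and Sudakov \cite{MPS} obtained a power saving in the error term. Such results do not show what one spare edge does. For that, the sizes have to be kept exact and the number of matchings allowed to grow. To our knowledge, the best general result of this kind is the following.

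\begin{theorem}[Bar\'at, Gy\'arf\'as and S\'ark\"ozy \cite{BGS}]\label{thm:BGS}
For $0\le d<n$, any $\lfloor\frac{d+2}{d+1}n\rfloor-(d+1)$ matchings of size $n$ in a bipartite graph have a rainbow matching of size $n-d$.
\end{theorem}

The case $d=0$ is Drisko's theorem, and for $d=1$ the bound is $\lfloor 3n/2\rfloor-2$.

More is known when no edge is repeated many times \cite{CL,KY}. For arbitrary repetitions, Anastos, Fabian, M\"uyesser and Szab\'o \cite{AFMS} singled out the case in which the matchings are symbol classes of a Latin square. Boyadzhiyska, Christoph and Szab\'o \cite{BCS} settled it when three symbols are used.

The classical case comes from groups. For a group $G$, take two copies of $G$ as the sides of the graph, and for $g\in G$ let $F_g=\{(x,xg):x\in G\}$. A rainbow matching for a sequence $g_1,\ldots,g_m$ in $G$ means one for $F_{g_1},\ldots,F_{g_m}$. It consists of a set $I$ of indices and distinct elements $x_i$, $i\in I$, such that the products $x_ig_i$ are distinct too. M.~Hall \cite{Hall} proved that if $G$ is abelian of order $n$, then any $n$ terms with trivial product have a rainbow matching of size $n$. Hence Conjecture~\ref{conj:AB} holds for abelian groups. Hall's proof depends on commutativity; see \cite{Ali} for a discussion of the nonabelian problem. For general groups, a rainbow matching of size $n-1$ is known to exist when the sequence lists every element once \cite{GH}.

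Our main result covers all sequences in all groups. Write $\omega(G)$ for the largest order of an element of $G$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following hold for every group $G$ of order $n$ and every sequence of $m$ elements of $G$.
\begin{enumerate}[\rm(a)]
\item If $m\ge n+Cn^{0.99}$, then there is a rainbow matching of size $n-1$.
\item If $m\ge n+\omega(G)+Cn^{0.99}$, then there is a rainbow matching of size $n$.
\end{enumerate}
\end{theorem}

For every group, both parts are best possible up to the error term. This is clear for (a). For (b), take $n-1$ copies of the identity and $\omega(G)-1$ copies of an element $g$ of order $\omega(G)$. In any perfect matching made of these edges, the number of edges from $F_g$ is divisible by $\omega(G)$, so the matching is not rainbow.

The method also applies when the union of the matchings is symmetric and the matchings themselves are arbitrary. This gives an asymptotic form of the conjecture of \cite{AFMS} for such graphs, again with the exact size $n-1$.

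\begin{theorem}\label{thm:trans}
Let $n$ be sufficiently large and $k\le n^{1/200}$. Let $F_1,\ldots,F_k$ be perfect matchings between sets $U$ and $W$ of size $n$. Suppose that the simple graph underlying their union has a group of automorphisms that preserves $U$ and is transitive on it. Then for all nonnegative integers $a_1,\ldots,a_k$ with sum $n$ there is a matching of size $n-1$ with at most $a_i+n^{0.99}$ edges from $F_i$, for every $i$.
\end{theorem}

If the graph expands even slightly, augmenting paths are short and a few spare matchings can pay for them. Otherwise the graph is a long thin ring, and a single augmenting path may destroy a constant fraction of the matching. The main step, in Section~\ref{sec:ring}, shows that two matchings of a ring can be joined within a short stretch, at a cost determined by one integer. That step uses no symmetry.

We do not settle Conjecture~\ref{conj:AB}, nor its asymptotic form for arbitrary families. In general the thin parts of the graph may form a network more complicated than a ring, and our argument does not treat that case.

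\section{Perfect matchings on a ring}\label{sec:ring}

Let $F_1,\ldots,F_k$ be perfect matchings between sets $U$ and $W$ of size $n$. All edges in this section belong to their union. We say that they form a \emph{$b$-ring} if $U\cup W$ is partitioned into nonempty \emph{layers} $V_j$, $j\in\Z_L$, where $L\ge4$, such that:
\begin{enumerate}[(R1)]
\item $|V_j\cap U|=|V_j\cap W|\le b$ for every $j$;
\item the ends of every edge lie in the same layer or in consecutive layers;
\item for every $j$, the set $V_j\cup V_{j+1}$ lies in one component of the graph induced on $V_{j-1}\cup V_j\cup V_{j+1}\cup V_{j+2}$.
\end{enumerate}

\begin{notation}
For a set $M$ of edges, let $\varphi_j(M)$ be the number of its edges between $V_j\cap U$ and $V_{j+1}\cap W$, minus the number between $V_j\cap W$ and $V_{j+1}\cap U$. An \emph{interval} is a union of consecutive layers. We say that $M$ \emph{fills} an interval if it covers each vertex of the interval exactly once.
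\end{notation}

If $M$ fills $V_j$, then $\varphi_{j-1}(M)=\varphi_j(M)$ by (R1). So if $M$ fills an interval, then $\varphi_j(M)$ takes the same value at all cuts inside the interval and at its two ends. We call this value the \emph{flux} of $M$, a notion borrowed from the theory of dimer models. In particular each $F_i$ has a flux $\varphi(F_i)$.

\begin{theorem}\label{thm:ring}
Let $n$ be sufficiently large, and let $F_1,\ldots,F_k$ form a $b$-ring with $k,b\le n^{1/12}$. For every probability vector $\mu=(\mu_1,\ldots,\mu_k)$ there is a matching of size at least $n-1$ with at most $\mu_in+4n^{5/6}$ edges from $F_i$, for every $i$. If $\sum_i\mu_i\varphi(F_i)$ is an integer, the matching can be taken to be perfect.
\end{theorem}

\begin{proof}
For a probability vector $\nu$ write $\varphi(\nu)=\sum_i\nu_i\varphi(F_i)$.

\begin{claim}\label{cl:round}
Let $I$ be an interval omitting at least two layers, and suppose that $\varphi(\nu)$ is an integer. There is a random set of edges meeting $I$ that always fills $I$ with flux $\varphi(\nu)$, and contains each edge of $F_i$ meeting $I$ with probability $\nu_i$.
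\end{claim}

\begin{proof}
Direct the edges meeting $I$ from $U$ to $W$, and give those of $F_i$ weight $\nu_i$. Contract the layer just before $I$ to one vertex, and the layer just after $I$ to another. The net outflow is $1$ at the vertices of $I\cap U$, it is $-1$ at those of $I\cap W$, and it is $\varphi(\nu)$ and $-\varphi(\nu)$ at the two new vertices. These numbers are integers. By total unimodularity, the weighting is a convex combination of $\{0,1\}$-weightings with the same net outflows.
\end{proof}

Put $\ell=16bk+2$.

\begin{claim}\label{cl:glue}
Let $J=V_1\cup\dots\cup V_\ell$, and let $M$ and $M'$ fill $J$ with fluxes $a$ and $a'$. Let $T\subseteq V_1$ be the set of vertices joined by $M$ to $V_0$, and let $T'\subseteq V_\ell$ be the set of vertices joined by $M'$ to $V_{\ell+1}$. Then the graph induced on $J'=J\setminus(T\cup T')$ has a matching that misses only $|a-a'|$ of its vertices.
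\end{claim}

\begin{proof}
For a set $S$ of vertices let $e(S)=|S\cap U|-|S\cap W|$. We have $e(T)=-a$ and $e(T')=a'$, so $e(J')=a-a'$. Interchanging $U$ and $W$ negates all fluxes, so we may assume that $a\le a'$. It is then enough to cover $J'\cap U$.

Suppose that this is impossible. By the marriage theorem there is $X\subseteq J'\cap U$ whose neighbourhood $Y$ in $J'$ satisfies $|Y|<|X|$. Put $Q=X\cup Y$, so that $e(Q)>0$.

Call an edge inside $J'$ a \emph{boundary edge} if exactly one of its ends is in $Q$. That end must lie in $Y$. Each $F_i$ matches all but at most $4b$ vertices of $X$ into $Y$, because a partner outside $J'$ lies in $V_0\cup V_1\cup V_\ell\cup V_{\ell+1}$. Since $|Y|<|X|$, each $F_i$ has fewer than $4b$ boundary edges. Divide $V_2,\ldots,V_{\ell-1}$ into $4bk$ groups of four consecutive layers. Some group $V_{j-1},\ldots,V_{j+2}$ spans no boundary edge. By (R3), the set $V_j\cup V_{j+1}$ is either disjoint from $Q$ or contained in $Q$.

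Let $Q^-=Q\cap(V_1\cup\dots\cup V_j)$ and $Q^+=Q\setminus Q^-$. Consider $x\in X\cap Q^-$. Its partner in $M$ is not in $V_0$, since $x\notin T$. It is not in $T$, whose vertices have their $M$-partners in $V_0$. It is not in $T'$, since $j+1<\ell$. So it is in $Y$, and it belongs to $Q^-$ unless the edge crosses from $V_j$ to $V_{j+1}$. In the same way, $M'$ matches $X\cap Q^+$ into $Y\cap Q^+$, except along edges between $V_j$ and $V_{j+1}$.

If $V_j\cup V_{j+1}$ is disjoint from $Q$, there are no exceptions, and so $e(Q^-)\le0$ and $e(Q^+)\le0$.

If it is contained in $Q$, let $M$ have $p$ edges between $V_j\cap U$ and $V_{j+1}$, and $q$ edges between $V_j\cap W$ and $V_{j+1}$. Then $Y\cap Q^-$ contains the partners of $|X\cap Q^-|-p$ vertices of $X\cap Q^-$, and also $q$ further vertices matched into $V_{j+1}$. Hence $e(Q^-)\le p-q=a$. The same count for $M'$ gives $e(Q^+)\le-a'$.

In both cases $e(Q)\le0$, a contradiction.
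\end{proof}

Write $\varphi(\mu)=a+\theta$, with $a\in\Z$ and $0\le\theta<1$. If $\theta=0$, put $\nu^0=\mu$.

\begin{claim}\label{cl:split}
If $\theta>0$, then $\mu=(1-\theta)\nu^0+\theta\nu^1$ for probability vectors with $\varphi(\nu^0)=a$ and $\varphi(\nu^1)=a+1$.
\end{claim}

\begin{proof}
The probability vectors $\nu$ with $\theta\nu\le\mu$ form a convex set. It contains $\mu$, and $\varphi(\mu)<a+1$. Now choose $\nu$ so that $\theta\nu$ is the part of $\mu$ of mass $\theta$ with the largest fluxes. If all these fluxes are at least $a+1$, then $\varphi(\nu)\ge a+1$. If not, then $\mu-\theta\nu$ is supported on fluxes at most $a$, and again $\varphi(\nu)\ge a+1$. So the set contains a vector $\nu^1$ with $\varphi(\nu^1)=a+1$, and this determines $\nu^0$.
\end{proof}

We have $n/b\le L\le n$. Cut the ring into $r$ consecutive intervals, each having between $\lceil\sqrt n\rceil$ and $2\lceil\sqrt n\rceil$ layers. Then $3\le r\le\sqrt n$. The $h$-th interval has $n_h\le4b\sqrt n$ vertices in $U$. Let $J_h$ consist of its last $\ell$ layers, and let $P_h$ be the rest of it. Let $h_0\ge0$ be the largest index with $n_1+\dots+n_{h_0}\le\theta n$.

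Independently for each $h$, apply Claim~\ref{cl:round} to $J_{h-1}\cup P_h\cup J_h$, indices being taken modulo $r$. Use $\nu^1$ if $h\le h_0$ and $\nu^0$ otherwise. Call the resulting set $M_h$, and keep only its edges meeting $P_h$. The kept edges form a matching that covers every $P_h$.

At most $n_h+b$ edges of $F_i$ meet $P_h$. So the number of kept edges from $F_i$ has expectation at most
\[
\mu_in+4b\sqrt n+rb\le\mu_in+5b\sqrt n.
\]
It is a sum of independent variables, the $h$-th of which lies in $[0,2n_h]$. Its variance is therefore at most $\sum_hn_h^2\le4bn^{3/2}$. By Chebyshev's inequality and $kb\le n^{1/6}$, there is an outcome in which none of these $k$ numbers exceeds its expectation by more than $3n^{5/6}$. Fix such an outcome.

Finally, extend the matching inside each $J_h$ by Claim~\ref{cl:glue}, applied to $M_h$ and $M_{h+1}$. This adds at most $r\ell b\le18n^{3/4}$ edges in all, so the required bounds hold. Going around the ring, the flux of $M_h$ changes at most twice, each time by $1$, and it does not change at all if $\theta=0$. Hence at most two vertices remain uncovered, and none if $\theta=0$.
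\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

For a set $S$ of vertices of a graph, let $\partial S$ be the set of vertices outside $S$ with a neighbour in $S$. We use the finite case of the main theorem of DeVos and Mohar.

\begin{proposition}[\cite{DM}]\label{prop:DM}
Let $\Gamma$ be a connected vertex-transitive graph on $n$ vertices. Let $S$ be a set of vertices such that $S\cup\partial S$ induces a connected graph, and put $\kappa=|\partial S|$. Suppose that $2\kappa^3+\kappa^2<|S|\le n/2$, and that $\Gamma$ has diameter at least $31(\kappa+1)^2$. Then there are positive integers $s,t$ with $st\le\kappa/2$, and a partition of the vertices into cyclically arranged \emph{blocks} of size $s$, such that:
\begin{enumerate}[\rm(i)]
\item every automorphism permutes the blocks by a rotation or a reflection;
\item adjacent vertices lie in blocks at cyclic distance at most $t$;
\item $S$ lies in a union $Q$ of consecutive blocks with $|Q\setminus S|\le\frac12\kappa^3+\kappa^2$.
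\end{enumerate}
\end{proposition}

\begin{notation}
Put $w=n^{1/25}$. The \emph{neighbour graph} of a family of perfect matchings between $U$ and $W$ is the graph on $U$ in which two vertices are adjacent if they have a common neighbour in the union of the family.
\end{notation}

\begin{lemma}\label{lem:ring}
Let $n=|U|$ be sufficiently large. Suppose that the neighbour graph $\Gamma$ of $F_1,\ldots,F_k$ is connected and vertex-transitive, and has diameter $D\ge n/w$. Then the $F_i$ form a $b$-ring with $b\le n^{1/12}$. If they are translations of a group $G$, then moreover any two of their fluxes are equal or differ by at least $n/\omega(G)$.
\end{lemma}

\begin{proof}
The spheres around a vertex are disjoint, so some ball $S$ of radius between $D/8$ and $D/4$ has $\kappa=|\partial S|\le9w$. There are two disjoint balls of this radius, and hence $D/8\le|S|\le n/2$. Thus Proposition~\ref{prop:DM} applies. Let $B_i$, $i\in\Z_{n/s}$, be the blocks, and put $Z_i=B_i\cup\dots\cup B_{i+t}$.

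\begin{claim}\label{cl:local}
Any two vertices of $Z_i$ are joined by a path of $\Gamma$ that stays within $18w$ blocks of $Z_i$.
\end{claim}

\begin{proof}
The automorphisms that act as rotations have at most two orbits on the blocks. So one of them maps $B_i$ to $B_{i+2}$ for all $i$. Unroll the cycle of blocks into a two-way infinite sequence, keeping the edges between blocks at distance at most $t$. The unrolled graph has an automorphism that shifts by two blocks, and it suffices to prove the claim there.

By (iii), some $t+2$ consecutive blocks lie in $S$. The ball $S$ is connected, and $Q$ omits more than $t$ blocks. So for two consecutive values of $i$, and hence for all $i$, the set $Z_i$ lies in one component of the unrolled graph.

Let $\Pi(i,l)$ be the partition of $Z_i$ by the components of the graph induced on $B_i\cup\dots\cup B_{i+t+2l}$. By (ii), the partition $\Pi(i,l+1)$ is determined by $\Pi(i+2,l)$ and the graph induced on $B_i\cup\dots\cup B_{i+t+2}$. Also, $\Pi(i+2,l)$ is the shift of $\Pi(i,l)$. So once two successive terms of the sequence $\Pi(i,0),\Pi(i,1),\ldots$ agree, the sequence is constant from there on. The partitions only become coarser, so this happens by $l=|Z_i|\le2st\le9w$. The same holds to the left of $Z_i$.

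No edge jumps over $Z_i$. Thus a path between two of its vertices splits into paths with ends in $Z_i$, each leaving $Z_i$ on at most one side. Each of these can be replaced by a path that stays within $18w$ blocks of $Z_i$.
\end{proof}

Extend each block $B_i$ to $B_i\cup F_1(B_i)$. Every edge of the family then joins extended blocks at distance at most $t\le 9w/2$. Group the extended blocks into layers, each consisting of between $\lceil25w\rceil$ and $2\lceil25w\rceil$ consecutive ones. Then (R1) and (R2) hold with $b=\lfloor250w^2\rfloor\le n^{1/12}$. An edge of $\Gamma$ corresponds to a path of length two whose middle vertex is within $t$ blocks of its ends. Consecutive sets $Z_i$ overlap, so (R3) follows from Claim~\ref{cl:local}.

For an edge $f$, let $d(f)\in[-t,t]$ be the signed number of blocks from its end in $U$ to its end in $W$. The extended blocks are balanced, so a perfect matching $F$ has the same net number of edges across each of the $n/s$ cuts between consecutive blocks. Averaging over these cuts gives
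\[
\varphi(F)=\frac sn\sum_{f\in F}d(f).
\]

Suppose now that the matchings are translations of $G$. Left multiplication by $G$ preserves each of them and is transitive on its edges. It also permutes the extended blocks. If some element acts as a reflection, then every flux equals its own negative, and so is $0$. Otherwise $d$ is constant on each matching, and every flux is a multiple of $s$. In that case $G$ maps onto $\Z_{n/s}$, and hence $\omega(G)\ge n/s$.
\end{proof}

When the diameter is smaller we use augmenting paths, grown as in the argument of Woolbright \cite{Wo} and of \cite{BGS}. For $X\subseteq U$ put $\rho(X)=\min\{|X|,n-|X|\}$.

\begin{lemma}\label{lem:aug}
Let $n\ge3$, $0<\eta\le1$ and $K=5\eta^{-1}\ln n$. Let $\mathcal R$ be a family of perfect matchings between $U$ and $W$. Suppose that whenever $X\subseteq U$, $Y\subseteq W$ and $|X|>|Y|$, at least $K$ members $F$ of $\mathcal R$ satisfy
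\begin{equation}\label{eq:grow}
|F(X)\setminus Y|\ge\eta\rho(X).
\end{equation}
Then every matching $R$ of size less than $n$ has an augmenting path with at most $K$ new edges, all from distinct members of $\mathcal R$.
\end{lemma}

\begin{proof}
Start with $X$ equal to the set of vertices of $U$ missed by $R$, and with $Y=\emptyset$. At each step choose a member $F$, not chosen before, that satisfies \eqref{eq:grow}. If $F(X)$ contains a vertex missed by $R$, stop. Otherwise add $F(X)\setminus Y$ to $Y$, and add the $R$-partners of these vertices to $X$. The inequality $|X|>|Y|$ is preserved.

While $|X|\le n/2$, each step multiplies $|X|$ by at least $1+\eta$. After that, each step multiplies $n-|X|$ by at most $1-\eta$. Once $X=U$, the next step stops. So the process stops within $K$ steps. Every vertex of $Y$ was reached from a vertex that entered $X$ earlier. Tracing back therefore gives an augmenting path that uses each chosen member at most once.
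\end{proof}

We shall use the following consequence of $|X|>|Y|$. If $F$ and $F'$ are perfect matchings, then $|F(X)\triangle Y|\le2|F(X)\setminus Y|$, and so
\begin{equation}\label{eq:diff}
|F(X)\triangle F'(X)|\le2|F(X)\setminus Y|+2|F'(X)\setminus Y|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $n$. Put $\sigma=Cn^{0.99}$. Let $\delta=0$ in part (a) and $\delta=\omega(G)$ in part (b), so that $m\ge n+\delta+\sigma$. If $m\ge2n-1$, Drisko's theorem applies. We may therefore assume that $m<2n$. Then $n>C^{100}$, so $n$ is as large as we need if $C$ is large.

For a nonempty set $A\subseteq G$, let $\Gamma_A$ be the neighbour graph of the matchings $F_g$, $g\in A$. It joins $x$ to $xgh^{-1}$ for distinct $g,h\in A$, and it is vertex-transitive. Call $A$ \emph{thin} if $\Gamma_A$ is disconnected or has diameter at least $n/w$. Nonempty subsets of thin sets are thin.

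If $\Gamma_A$ is disconnected, then $A$ lies in a right coset of the proper subgroup generated by $AA^{-1}$. If $A$ is thin and $\Gamma_A$ is connected, then $|A|\le3w$. Indeed, the closed neighbourhoods of every third vertex of a longest geodesic are disjoint, and each has at least $|A|$ elements.

There are three cases.

\medskip
\emph{Case 1: all but at most $\sigma/3$ terms lie in a right coset $Ha$ of a proper subgroup $H$.}

Discard the other terms. Those that remain match each left coset $xH$ to $xHa$. So the graph splits into $n/|H|$ copies of the graph of a sequence in $H$, in which the term $g$ is replaced by $ga^{-1}$. As in the reduction to connected graphs in \cite{BCS}, we match these copies one at a time.

While at least two copies are left, at least $2|H|$ terms are unused, and Drisko's theorem gives a perfect rainbow matching of one copy. For the last copy, the number of unused terms is at least
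\[
|H|+\delta+\tfrac23\sigma\ge|H|+\delta+C|H|^{0.99}.
\]
Since $\omega(H)\le\omega(G)$, the induction hypothesis finishes this case.

\medskip
\emph{Case 2: Case 1 fails, and some thin set contains all but at most $\sigma/6$ terms.}

This set has at most $3w$ elements. Remove from it the elements that occur fewer than $\sigma/(18w)$ times. What is left is a thin set $A$ containing all but at most $\sigma/3$ terms. Since Case 1 fails, $\Gamma_A$ is connected. By Lemma~\ref{lem:ring}, the matchings $F_g$, $g\in A$, satisfy the hypotheses of Theorem~\ref{thm:ring}.

Set aside $\lceil4n^{5/6}\rceil$ copies of each element of $A$. There are enough copies for this, and at least $n+\delta$ terms in $A$ remain. For part (a), choose $n$ of them and let $\mu$ be their vector of relative frequencies. The matching given by Theorem~\ref{thm:ring} uses no $F_g$ more often than $g$ occurs in the sequence, so it is rainbow.

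For part (b) we also need $\varphi(\mu)$ to be an integer. Write $\omega=\omega(G)$, and order $n+\omega$ of the remaining terms so that their fluxes are $\psi_1\le\dots\le\psi_{n+\omega}$. If $\psi_j=\psi_{j+n}$ for some $j\le\omega$, use $n$ terms of equal flux. Otherwise, by Lemma~\ref{lem:ring}, the mean flux of the last $n$ terms exceeds that of the first $n$ by
\[
\frac1n\sum_{j=1}^{\omega}(\psi_{j+n}-\psi_j)\ge1.
\]
So some convex combination $\mu$ of these two frequency vectors has integer flux. For every $g$, the number $\mu_gn$ is at most the number of copies of $g$ that were not set aside. Theorem~\ref{thm:ring} now gives a perfect rainbow matching.

\medskip
\emph{Case 3: every thin set omits more than $\sigma/6$ terms.}

We find a perfect rainbow matching. Put each term in a \emph{reserve}, independently with probability $\sigma/(8n)$. With probability at least $1/2$ the reserve has at most $\sigma/2$ terms. By the Chernoff bound, a given thin set omits at least $n^{0.98}/100$ reserve terms, except with probability at most $\exp(-n^{0.98}/400)$. There are at most $n^{1+\log_2n}$ right cosets of proper subgroups, all of them thin, and at most $n^{3w}$ nonempty sets of size at most $3w$. So we can fix a reserve of at most $\sigma/2$ terms, of which every thin set omits at least $n^{0.98}/100$.

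\begin{claim}\label{cl:expand}
Let $\eta=w/(4n)$. If $X\subseteq U$, $Y\subseteq W$ and $|X|>|Y|$, then at least $n^{0.98}/100$ reserve terms $g$ satisfy $|Xg\setminus Y|\ge\eta\rho(X)$.
\end{claim}

\begin{proof}
Let $A=\{g\in G:|Xg\setminus Y|<\eta\rho(X)\}$. It is enough to show that $A$ is empty or thin. Suppose that it is nonempty, so that $\rho(X)>0$, and that $\Gamma_A$ is connected with diameter $D$. By \eqref{eq:diff},
\[
|Xgh^{-1}\triangle X|=|Xg\triangle Xh|\le4\eta\rho(X)\qquad\text{for all }g,h\in A.
\]
The triangle inequality gives $|Xz\triangle X|\le4\eta D\rho(X)$ for every $z\in G$. The average of $|Xz\triangle X|$ over $z$ is $2|X|(n-|X|)/n\ge\rho(X)$. Hence $D\ge1/(4\eta)=n/w$.
\end{proof}

At least $n+\sigma/2$ terms are outside the reserve. By Theorem~\ref{thm:BGS} they have a rainbow matching of size at least $n-3n^{0.01}$. Augment it repeatedly by Lemma~\ref{lem:aug}, taking for $\mathcal R$ the reserve terms not used so far. Here $K=20n^{0.96}\ln n$. All the augmentations together use at most $60n^{0.97}\ln n$ reserve terms, which is less than $n^{0.98}/100-K$. So by Claim~\ref{cl:expand} the lemma applies every time, and we end with a perfect rainbow matching.
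\end{proof}

\section{Proof of Theorem~\ref{thm:trans}}

The averaging in Claim~\ref{cl:expand} is the standard argument behind the following inequality of Babai and Szegedy, which now takes its place.

\begin{proposition}[\cite{BS}]\label{prop:BS}
In a connected vertex-transitive graph of diameter $D$, every set $S$ of at most half the vertices satisfies $|\partial S|\ge|S|/(D+1)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
Take $a_i$ copies of $F_i$ for each $i$. All components of the union have the same number $n'$ of vertices on each side. As in Case 1 above, Drisko's theorem matches all components but one perfectly, using each copy at most once. Exactly $n'$ copies are left for the last component. If $n'\le n^{0.99}$, match it by $F_1$.

Otherwise let $D$ be the diameter of its neighbour graph, which is connected and vertex-transitive. If $D\ge(n')^{0.96}$, apply Lemma~\ref{lem:ring} and Theorem~\ref{thm:ring} to this component, with $\mu$ the frequency vector of the remaining copies.

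So suppose that $D<(n')^{0.96}$, and work inside the last component. Add $\lfloor n^{0.99}/2\rfloor$ copies of $F_1$. By Theorem~\ref{thm:BGS} there is a rainbow matching of size at least $n'-4n^{0.01}$.

Let $X$ and $Y$ be as in Lemma~\ref{lem:aug}, and let $S$ be the smaller of $X$ and its complement in that side of the component. Every vertex of $\partial S$ is the $F_j$-partner of a vertex of $F_i(S)\setminus F_j(S)$, for some $i$ and $j$. This set has size $\frac12|F_i(X)\triangle F_j(X)|$. By Proposition~\ref{prop:BS} and \eqref{eq:diff},
\[
\frac{|S|}{D+1}\le|\partial S|\le2k^2\max_i|F_i(X)\setminus Y|.
\]
Hence Lemma~\ref{lem:aug} applies with $\eta=1/(4k^2n^{0.96})$, when $\mathcal R$ consists of sufficiently many copies of each $F_i$. Each augmentation adds at most $20n^{0.97}\ln n$ new edges. Completing the matching to a perfect one therefore adds at most $80n^{0.98}\ln n\le n^{0.99}/2$ edges, and the theorem follows.
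\end{proof}

\end{document}
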